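\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsmath,mathtools}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\DeclareMathOperator{\tr}{tr}
\newcommand{\bb}{\mathbf b}
\newcommand{\jj}{\mathbf j}
\newcommand{\ee}{\mathbf e}
\newcommand{\yy}{\mathbf y}

\title{Extending triangle-free strongly regular graphs\\ by means of the Jacobi identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that every strongly regular graph with parameters
$((r^2+2r-1)(r^2+3r+1),\,r^2(r+2),\,0,\,r^2)$
is the second subconstituent of a unique Krein graph.
We apply the Jacobi identity for complementary subgraphs to the neighbourhood of an edge, and then recover the missing vertices as the common eigenvectors of a family of commuting projections.
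It follows that every quasi-symmetric design with the parameters of a residual of a $3$-design in Cameron's infinite family is such a residual.
\end{abstract}

\section{Introduction}

A \textbf{strongly regular graph} with parameters $(n,k,\lambda,\mu)$ is a $k$-regular graph on $n$ vertices in which two distinct vertices have $\lambda$ or $\mu$ common neighbours according as they are adjacent or not.
It is \textbf{primitive} if $0<\mu<k$.
Only seven primitive examples with $\lambda=0$ are known: the pentagon and the Petersen, Clebsch, Hoffman--Singleton, Gewirtz, $M_{22}$, and Higman--Sims graphs.
Their classification is an old problem, for which we refer to \cite{Biggs,BVM}.

Apart from the pentagon, a primitive triangle-free strongly regular graph has a positive integer $r$ as its second largest eigenvalue, and the Krein condition says that $\mu\leqslant r(r+1)$.
A graph attaining this bound is called a \textbf{Krein graph}.
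Its parameters are
\[
\mathsf K(r)\coloneqq\bigl(r^2(r+3)^2,\ r(r^2+3r+1),\ 0,\ r(r+1)\bigr).
\]
These graphs go back to Mesner~\cite{Mesner}, and they correspond to an infinite family of parameters in Cameron's 1973 theorem on extendable symmetric designs~\cite{Cameron}.
The \textbf{second subconstituent} of a graph at a vertex $u$ is the subgraph induced on the vertices that are distinct from and nonadjacent to $u$.
In a Krein graph, every second subconstituent is again strongly regular~\cite{CGS}, with parameters
\[
\mathsf S(r)\coloneqq\bigl((r^2+2r-1)(r^2+3r+1),\ r^2(r+2),\ 0,\ r^2\bigr).
\]

This paper is about the converse: must a graph with parameters $\mathsf S(r)$ extend to a Krein graph?
An extension requires $r(r^2+3r+1)$ cocliques that attain the Hoffman bound, and it is not evident from the parameters that even one such coclique exists.
For $r=1$ the graph is the Petersen graph, which extends to the Clebsch graph.
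For $r=2$ the answer is yes by Brouwer's uniqueness theorem of 1983~\cite{Brouwer77}.

The case $r=3$ shows what it has cost to be without a general answer.
Gavrilyuk and Makhnev~\cite{GM} ruled out $\mathsf K(3)$ in 2005, and Kaski and \"Osterg\aa rd~\cite{KO} gave another proof.
In 2020, Munemasa and Tonchev~\cite{MT} used a computer to rule out quasi-symmetric $2$-$(56,12,9)$ designs, which would give particular graphs with parameters $\mathsf S(3)$.
The parameter set $\mathsf S(3)=(266,45,0,9)$ itself stayed open until 2026, when Akiyama~\cite{Akiyama} excluded it by an argument, formalised in Lean, that passes through even unimodular lattices of rank $24$.
To our knowledge, the question was open for every $r\geqslant4$.
We answer it for all $r$, in the following form.

\begin{thm}
\label{thm:main}
Let $\Gamma$ be a primitive triangle-free strongly regular graph, other than the pentagon, with second largest eigenvalue $r$.
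If $\mu>r(r-1)$ then $\Gamma$ is either a Krein graph or the second subconstituent of a unique Krein graph.
In particular, every strongly regular graph with parameters $\mathsf S(r)$ extends to a Krein graph.
\end{thm}

The Gewirtz graph, which has $r=\mu=2$, shows that the inequality cannot be weakened to $\mu\geqslant r(r-1)$.
Theorem~\ref{thm:main} also yields an embedding theorem for designs.
A $2$-design is \textbf{quasi-symmetric} if the intersections of pairs of distinct blocks take two sizes.
The \textbf{residual} of a design at a point consists of the other points and the blocks that miss that point.

\begin{thm}
\label{thm:designs}
Let $r\geqslant2$.
If one of the following objects exists then all of them exist:
\begin{itemize}
\item[(i)] a strongly regular graph with parameters $\mathsf K(r)$;
\item[(ii)] a $3$-$(r(r^2+3r+1),\,r(r+1),\,r-1)$ design;
\item[(iii)] a quasi-symmetric $2$-$((r+1)(r^2+2r-1),\,r(r+1),\,r^2)$ design with intersection numbers $0$ and $r$;
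\item[(iv)] a strongly regular graph with parameters $\mathsf S(r)$.
\end{itemize}
Moreover, every design as in (iii) is a residual of a design as in (ii).
\end{thm}

The equivalence of (i) and (ii) and the implications (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) are classical or routine.
The new step is the way back from (iv).

One step of our proof parallels the method of Greaves and Syatriadi~\cite{GS}, who followed De~Caen~\cite{deCaen} in using the \emph{Jacobi identity}.
The identity expresses the characteristic polynomial of the complement of an induced subgraph as a rational function, and the requirement that this function be a polynomial restricts the subgraph.
We apply it to the union of the neighbourhoods of two adjacent vertices.
For the parameters $\mathsf S(r)$ the restriction is tight.
This forces certain subspaces $W_u$, one for each vertex $u$, to be orthogonal along edges.
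A symmetry between the orthogonal projections onto these subspaces then shows that all of the projections commute, and their common eigenvectors are the missing vertices.

Three points of contact with earlier work should be mentioned.
For $r=3$, the space $W_u$ is the $12$-dimensional space that carries the lattice studied in \cite{Akiyama}.
The vector in Lemma~\ref{lem:symmetry} is a form of the Norton product (see \cite{Terwilliger}).
The idea of completing a configuration by finding a commutative algebra appears in Weiner's theorem on mutually unbiased bases~\cite{Weiner}.

Table~\ref{tab:status} summarises the first five cases.
For $r=3$, our theorems reduce the results of \cite{Akiyama} and \cite{MT} to that of \cite{GM}, with no use of lattices or of a computer.
For $r\geqslant4$, they show that the four existence problems in Theorem~\ref{thm:designs} are a single problem.
We do not decide that problem, and we do not treat general graphs with $\mu=r(r-1)$, such as a graph with parameters $(210,33,0,6)$.

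\begin{table}[ht]
\begin{center}
\begin{tabular}{c|c|c|c|c}
$r$ & $\mathsf K(r)$ & $\mathsf S(r)$ & existence & extension of $\mathsf S(r)$\\\hline
1 & $(16,5,0,2)$ & $(10,3,0,1)$ & yes & classical\\
2 & $(100,22,0,6)$ & $(77,16,0,4)$ & yes & \cite{Brouwer77}\\
3 & $(324,57,0,12)$ & $(266,45,0,9)$ & no & vacuous, by \cite{Akiyama}\\
4 & $(784,116,0,20)$ & $(667,96,0,16)$ & open & Theorem~\ref{thm:main}\\
5 & $(1600,205,0,30)$ & $(1394,175,0,25)$ & open & Theorem~\ref{thm:main}
\end{tabular}
\end{center}
\caption{The parameter sets $\mathsf K(r)$ and $\mathsf S(r)$ for $r\leqslant5$.}
\label{tab:status}
\end{table}

The paper is organised as follows.
In Section~\ref{sec:candidates}, we apply the Jacobi identity at an edge and reduce Theorem~\ref{thm:main} to the parameters $\mathsf S(r)$.
In Section~\ref{sec:extension}, we construct the extension and show that it is unique.
Section~\ref{sec:designs} contains the proof of Theorem~\ref{thm:designs}.

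\section{Candidate parameters}
\label{sec:candidates}

Throughout this section, $\Gamma$ is a primitive strongly regular graph with parameters $(n,k,0,\mu)$, other than the pentagon, and $A$ is its adjacency matrix.
We write $I$ for an identity matrix, $J$ for an all-ones matrix, and $\mathbf 1$ for an all-ones vector.
Thus
\begin{equation}
\label{eqn:srg}
A^2=(k-\mu)I-\mu A+\mu J.
\end{equation}
The eigenvalues of $A$ are $k$, $r$, and $-m$, where $(x-r)(x+m)=x^2+\mu x-(k-\mu)$ and $r$ is a positive integer.
Let $f$ and $g$ be the multiplicities of $r$ and $-m$.
The standard formulae \cite[Section 1.1]{BVM} become
\begin{equation}
\label{eqn:parameters}
m=r+\mu,\qquad k=rm+\mu,\qquad n=\frac{(k-r)(k+m)}{\mu},\qquad g=\frac{k(k-r)(r+1)}{\mu(r+m)}.
\end{equation}

\subsection{The Jacobi identity}

We write $N(u)$ for the set of neighbours of a vertex $u$.
For $\mathcal T,\mathcal U\subseteq V(\Gamma)$, we write $A[\mathcal T,\mathcal U]$ for the submatrix with rows in $\mathcal T$ and columns in $\mathcal U$.
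We abbreviate $A[\mathcal T,\mathcal T]$ to $A[\mathcal T]$ and $V(\Gamma)\backslash\mathcal T$ to $\overline{\mathcal T}$.

\begin{lem}[Jacobi, see \cite{deCaen,GS}]
\label{lem:jacobi}
For every $\mathcal T\subseteq V(\Gamma)$,
\[
\det(xI-A[\overline{\mathcal T}])=\det(xI-A)\det\bigl((xI-A)^{-1}[\mathcal T]\bigr).
\]
\end{lem}

The inverse that occurs here has a simple form.

\begin{prop}
\label{prop:inverse}
We have
\[
(x-r)(x+m)(xI-A)^{-1}=(x+\mu)I+A+\frac{\mu}{x-k}J.
\]
\end{prop}
\begin{proof}
Multiply the right-hand side by $xI-A$, and use \eqref{eqn:srg} and $AJ=kJ$.
\end{proof}

\subsection{The neighbourhood of an edge}

Let $u$ and $v$ be adjacent vertices.
Since $\Gamma$ has no triangles, $N(u)$ and $N(v)$ are disjoint cocliques.
Define the square matrix
\[
C_{uv}\coloneqq A[N(u)\backslash\{v\},\,N(v)\backslash\{u\}]
\]
of order $k-1$.
A vertex of $N(u)\backslash\{v\}$ has $\mu$ common neighbours with $v$, one of which is $u$.
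Hence each row sum of $C_{uv}$ is $\mu-1$, and likewise for each column sum.
It follows that $C_{uv}$ and its transpose map $\mathbf 1^\perp$ into $\mathbf 1^\perp$.
Denote by $\sigma_1,\dots,\sigma_{k-2}\geqslant0$ the singular values of $C_{uv}$ on $\mathbf 1^\perp$.
Then
\begin{equation}
\label{eqn:trace}
\sum_{i=1}^{k-2}\sigma_i^2=\tr(C_{uv}^\top C_{uv})-(\mu-1)^2=(\mu-1)(k-\mu).
\end{equation}

\begin{lem}
\label{lem:edgepoly}
Let $u$ and $v$ be adjacent and let $\mathcal T=N(u)\cup N(v)$.
Then
\[
\det(xI-A[\overline{\mathcal T}])=(x-k+2\mu)(x-r)^{f-2k+2}(x+m)^{g-2k+2}\prod_{i=1}^{k-2}\bigl((x+\mu)^2-\sigma_i^2\bigr).
\]
\end{lem}
\begin{proof}
Set $M=(x+\mu)I+A[\mathcal T]+\frac{\mu}{x-k}J$.
Since $|\mathcal T|=2k$, Lemma~\ref{lem:jacobi} and Proposition~\ref{prop:inverse} give
\begin{equation}
\label{eqn:detM}
\det(xI-A[\overline{\mathcal T}])=(x-k)(x-r)^{f-2k}(x+m)^{g-2k}\det M.
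\end{equation}
We compute $\det M$ by splitting $\mathbb R^{\mathcal T}$ into three invariant subspaces.

The first consists of the vectors that vanish at $u$ and $v$ and sum to zero on each of $N(u)\backslash\{v\}$ and $N(v)\backslash\{u\}$.
Here $J$ acts as zero and $A[\mathcal T]$ has eigenvalues $\pm\sigma_1,\dots,\pm\sigma_{k-2}$.
This subspace contributes the factor $\prod_i((x+\mu)^2-\sigma_i^2)$.

The second consists of the vectors with values $a$, $-a$, $b$, $-b$ on $\{u\}$, $\{v\}$, $N(u)\backslash\{v\}$, $N(v)\backslash\{u\}$, respectively.
In the coordinates $(a,b)$, it contributes
\[
\det\begin{bmatrix}x+\mu-1&k-1\\1&x+1\end{bmatrix}=(x-r)(x+m).
\]

The third consists of the vectors with values $a$, $a$, $b$, $b$ on the same four sets.
Writing $\varepsilon=2\mu/(x-k)$, we find that it contributes
\[
\det\begin{bmatrix}x+\mu+1+\varepsilon&(k-1)(1+\varepsilon)\\1+\varepsilon&x+2\mu-1+(k-1)\varepsilon\end{bmatrix}
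=\frac{(x-r)(x+m)(x-k+2\mu)}{x-k}.
\]
Substituting the three factors into \eqref{eqn:detM} proves the lemma.
\end{proof}

The exponent of $x+m$ in Lemma~\ref{lem:edgepoly} may be negative, and then the pole has to be cancelled by the product.

\begin{cor}[Edge condition]
\label{cor:edge}
We have $\sigma_i\leqslant r$ for all $i$, and $\sigma_i\neq r$ for at most $g-k$ indices $i$.
\end{cor}
\begin{proof}
If $\sigma_i>r$ then, by Lemma~\ref{lem:edgepoly}, the number $-\mu-\sigma_i<-m$ is an eigenvalue of $A[\overline{\mathcal T}]$.
This is impossible by interlacing.

Next, $x-k+2\mu$ does not vanish at $x=-m$, since $k>\mu$ and $m>\mu$.
The factor $(x+\mu)^2-\sigma_i^2$ vanishes at $x=-m$ only if $\sigma_i=r$, and in that case the zero is simple.
Since $\det(xI-A[\overline{\mathcal T}])$ is a polynomial, at least $2k-2-g$ of the $k-2$ numbers $\sigma_i$ are equal to $r$.
\end{proof}

We now compare the edge condition with \eqref{eqn:trace}.

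\begin{prop}
\label{prop:tight}
Either $\mu=r(r+1)$ or $\mu\leqslant r^2$.
Furthermore, the following hold for all adjacent vertices $u$ and $v$.
\begin{itemize}
\item[(i)] If $\mu=r(r+1)$ then $C_{uv}C_{uv}^\top=C_{uv}^\top C_{uv}=r^2I+(r-1)J$.
\item[(ii)] If $\mu=r^2$ then the kernel of $C_{uv}$ on $\mathbf 1^\perp$ has dimension $m-1$.
\end{itemize}
\end{prop}
\begin{proof}
Set $\delta=r(r+1)-\mu$ and $\tau=\sum_{i=1}^{k-2}(1-\sigma_i^2/r^2)$.
By \eqref{eqn:trace} and \eqref{eqn:parameters},
\[
\tau=k-2-\frac{(\mu-1)m}{r}=\frac{\delta(m-1)}{r}
\qquad\text{and}\qquad
g-k=\frac{k\delta(m-1)}{\mu(r+m)}.
\]
Since $rk-\mu(r+m)=m(r^2-\mu)$, we obtain
\[
g-k-\tau=\frac{\delta\, m(m-1)(r^2-\mu)}{r\mu(r+m)}.
\]
By Corollary~\ref{cor:edge}, each term of $\tau$ lies in $[0,1]$ and at most $g-k$ terms are nonzero.
Therefore $0\leqslant\tau\leqslant g-k$.
As $m\geqslant2$, it follows that either $\delta=0$, or $\delta>0$ and $\mu\leqslant r^2$.

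If $\delta=0$ then $\tau=0$, so that $\sigma_i=r$ for all $i$.
Hence both products in (i) have the form $r^2I+cJ$.
Their diagonal entries are $\mu-1$, which gives $c=r-1$.

If $\mu=r^2$ then $\delta=r$ and $\tau=g-k=m-1$.
Hence exactly $m-1$ terms of $\tau$ are equal to $1$, that is, exactly $m-1$ of the $\sigma_i$ are zero.
This proves (ii).
\end{proof}

\subsection{Enumerating candidates}

Only two parameter sets survive in the range of Theorem~\ref{thm:main}.
Lemmas~\ref{lem:candidates} and~\ref{lem:krein} are not new in substance (see \cite{Biggs,CGS}), but their proofs are short at this point, so we include them.

\begin{lem}
\label{lem:candidates}
If $\mu>r(r-1)$ then $\Gamma$ has parameters $\mathsf K(r)$ or $\mathsf S(r)$.
\end{lem}
\begin{proof}
By \eqref{eqn:parameters}, the values $\mu=r(r+1)$ and $\mu=r^2$ give $\mathsf K(r)$ and $\mathsf S(r)$.
By Proposition~\ref{prop:tight}, it remains to exclude $\mu=r^2-j$ with $1\leqslant j<r$.

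Modulo $\mu$ we have $k\equiv r^2$ and $m\equiv r$.
Since $n$ is an integer, $\mu$ divides $r^2(r^2-1)$, and hence $\mu$ divides $j(j-1)$.
But $j(j-1)<r^2-j$, so $j=1$.
Then $r+m=r^2+2r-1$ and $k=r(r+m)-1$.
Consequently,
\[
k(k-r)(r+1)\equiv(r+1)^2\equiv2\pmod{r+m}.
\]
Since $r+m\geqslant7$, the multiplicity $g$ in \eqref{eqn:parameters} is not an integer, a contradiction.
\end{proof}

For a vertex $u$, let $\mathscr D_u$ be the design with point set $N(u)$ that has one block $N(u)\cap N(w)$ for each vertex $w$ of the second subconstituent at $u$.

\begin{lem}
\label{lem:krein}
Suppose that $\Gamma$ is a Krein graph and let $u$ be a vertex.
Then $\mathscr D_u$ is a $3$-$(k,r(r+1),r-1)$ design, and the second subconstituent at $u$ is strongly regular with parameters $\mathsf S(r)$.
\end{lem}
\begin{proof}
Let $v\in N(u)$.
The columns of $C_{uv}$ correspond to the blocks that contain $v$.
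By Proposition~\ref{prop:tight}(i), any two further points lie in exactly $r-1$ of these blocks, and any two of these blocks share exactly $r-1$ further points.
Thus $\mathscr D_u$ is a $3$-design in which two blocks meet in $0$ or $r$ points.

Fix the block of a vertex $w$.
Each of its $r(r+1)$ points lies in $k-2$ other blocks, so it meets $(r+1)(k-2)$ other blocks.
The number of blocks disjoint from it is therefore
\[
n-k-2-(r+1)(k-2)=r^2(r+2)=k-\mu.
\]
The $k-\mu$ neighbours of $w$ in the second subconstituent account for all of these blocks.
Hence two nonadjacent vertices of the second subconstituent have $r$ common neighbours in $N(u)$ and $\mu-r=r^2$ common neighbours outside $N(u)$.
\end{proof}

To finish the proof of Theorem~\ref{thm:main}, we must extend a graph with parameters $\mathsf S(r)$.

\section{Extending the graph}
\label{sec:extension}

The aim of this section is the following theorem.

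\begin{thm}
\label{thm:extension}
Let $\Gamma$ be a strongly regular graph with parameters $\mathsf S(r)$.
Then $\Gamma$ is the second subconstituent of a Krein graph $\Delta$ at a vertex $\infty$.
The pair $(\Delta,\infty)$ is unique up to an isomorphism that fixes every vertex of $\Gamma$.
\end{thm}

We fix $\Gamma$ for the whole section and keep the notation of Section~\ref{sec:candidates}.
Set $d\coloneqq g+1$.
By \eqref{eqn:parameters},
\begin{equation}
\label{eqn:Sparameters}
\begin{gathered}
\mu=r^2,\qquad m=r(r+1),\qquad k=r^2(r+2),\qquad g=(r+1)(r^2+2r-1),\\
d=k+m=r(r^2+3r+1),\qquad nm=dg.
\end{gathered}
\end{equation}

\subsection{A Euclidean representation}

Consider the matrix $G\coloneqq r(rI-A+J)$.
It acts as $0$ on the $r$-eigenspace of $A$, as $r(r+m)=k$ on the $(-m)$-eigenspace, and as $r(r-k+n)=gm$ on $\mathbf 1$.
Hence $G$ is positive semidefinite of rank $d$.
It is therefore the Gram matrix of vectors $\bb_u$, for $u\in V(\Gamma)$, that span $\mathbb R^d$ and satisfy
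\begin{equation}
\label{eqn:gram}
\langle\bb_u,\bb_v\rangle=
\begin{cases}
m&\text{if $u=v$;}\\
0&\text{if $u$ and $v$ are adjacent;}\\
r&\text{otherwise.}
\end{cases}
\end{equation}
We will show that there is an orthonormal basis in which every $\bb_u$ is a $\{0,1\}$-vector.
The role of the all-ones vector will be played by
\[
\jj\coloneqq\frac1g\sum_{u\in V(\Gamma)}\bb_u.
\]
Note that $\langle\jj,\bb_u\rangle=m$ for every vertex $u$.

\begin{lem}
\label{lem:sums}
The following identities hold:
\begin{itemize}
\item[(i)] $\sum_{p\in N(u)}\bb_p=m(\jj-\bb_u)$ for every vertex $u$;
\item[(ii)] $\sum_{u\in V(\Gamma)}\bb_u\bb_u^\top=kI+(m-1)\jj\jj^\top$.
\end{itemize}
\end{lem}
\begin{proof}
By \eqref{eqn:srg} and $k-\mu=rm$, we have
\[
AG=r(mA-rmI+rmJ)=m(mJ-G).
\]
This says that the two sides of (i) have the same inner product with every $\bb_w$.
Since $r(g-m)=m(m-1)$, we also have
\[
G^2=r(rG-AG+JG)=kG+rm(g-m)J=kG+(m-1)m^2J.
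\]
This says that the two sides of (ii), viewed as bilinear forms, agree on every pair $(\bb_v,\bb_w)$.
The lemma follows because the vectors $\bb_w$ span $\mathbb R^d$.
\end{proof}

For each vertex $u$, define
\[
W_u\coloneqq\{\yy\in\mathbb R^d\;:\;\langle\yy,\bb_p\rangle=0\text{ for all }p\in N(u)\},
\]
and let $P_u$ be the orthogonal projection onto $W_u$.
The $k$ vectors $\bb_p$ with $p\in N(u)$ have the nonsingular Gram matrix $r^2I+rJ$.
They therefore form a basis of $W_u^\perp$, and $\dim W_u=d-k=m$.
We have $\bb_u\in W_u$ by \eqref{eqn:gram}, and $\jj-\bb_u\in W_u^\perp$ by Lemma~\ref{lem:sums}(i).
Hence
\begin{equation}
\label{eqn:unit}
P_u\jj=\bb_u.
\end{equation}

\subsection{Commuting projections}

We first translate the equality case of the edge condition into a statement about the subspaces $W_u$.

\begin{lem}
\label{lem:orthogonal}
If $u$ and $v$ are adjacent then $P_uP_v=P_vP_u=0$.
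\end{lem}
\begin{proof}
Let $\mathbf c$ be a vector indexed by $N(v)\backslash\{u\}$ with $\mathbf 1^\top\mathbf c=0$ and $C_{uv}\mathbf c=\mathbf 0$.
Set
\[
\yy=\sum_{q\in N(v)\backslash\{u\}}\mathbf c(q)\,\bb_q.
\]
By \eqref{eqn:gram}, we have $\langle\yy,\bb_v\rangle=0$ and, for each $p\in N(u)\backslash\{v\}$,
\[
\langle\yy,\bb_p\rangle=r\bigl(\mathbf 1^\top\mathbf c-(C_{uv}\mathbf c)(p)\bigr)=0.
\]
Thus $\yy\in W_u\cap W_v^\perp$.
The vector $\bb_u$ also lies in $W_u\cap W_v^\perp$.

By Proposition~\ref{prop:tight}(ii), the vectors $\mathbf c$ form a space of dimension $m-1$.
Since the vectors $\bb_q$ with $q\in N(v)$ are linearly independent, the vectors $\yy$ and $\bb_u$ together span a space of dimension $m$.
This is the dimension of $W_u$, so $W_u\subseteq W_v^\perp$.
\end{proof}

The second ingredient is a symmetry that holds for every pair of vertices.

\begin{lem}
\label{lem:symmetry}
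For all vertices $u$ and $v$, we have $P_u\bb_v=P_v\bb_u$.
\end{lem}
\begin{proof}
There is nothing to prove if $u=v$, and both sides are zero if $u$ and $v$ are adjacent.
Otherwise, set
\[
\yy=\bb_u+\bb_v-\jj+\frac1r\sum_{p\in N(u)\cap N(v)}\bb_p.
\]
Let $q\in N(u)$.
If $q$ is adjacent to $v$ then
\[
\langle\yy,\bb_q\rangle=-m+\frac{m+(\mu-1)r}{r}=-m+r+\mu=0.
\]
If $q$ is not adjacent to $v$ then $\langle\yy,\bb_q\rangle=r-m+\mu=0$.
Hence $\yy\in W_u$.
On the other hand, $\yy-\bb_v\in W_u^\perp$ by Lemma~\ref{lem:sums}(i).
Therefore $\yy=P_u\bb_v$.
The expression for $\yy$ is symmetric in $u$ and $v$, so we also have $\yy=P_v\bb_u$.
\end{proof}

Together, these two lemmas carry the information from edges to arbitrary pairs.

\begin{prop}
\label{prop:commute}
For all vertices $u$ and $v$, we have $P_uP_v=P_vP_u$.
\end{prop}
\begin{proof}
Let $w\in N(v)$.
By Lemma~\ref{lem:symmetry} and then Lemma~\ref{lem:orthogonal},
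\[
P_vP_u\bb_w=P_vP_w\bb_u=\mathbf 0.
\]
The vectors $\bb_w$ with $w\in N(v)$ span $W_v^\perp$, so $P_vP_u(I-P_v)=0$.
Thus $P_vP_u=P_vP_uP_v$ is a symmetric matrix, and it is equal to its transpose $P_uP_v$.
\end{proof}

\subsection{Recovering the missing vertices}

By Proposition~\ref{prop:commute}, there is an orthonormal basis $\ee_1,\dots,\ee_d$ of $\mathbb R^d$ that consists of common eigenvectors of all the projections $P_u$.
We choose the signs so that $\omega_i\coloneqq\langle\jj,\ee_i\rangle\geqslant0$ for each $i$.
Define
\[
\mathcal B_u\coloneqq\{i\;:\;P_u\ee_i=\ee_i\}
\qquad\text{and}\qquad
\mathcal C_i\coloneqq\{u\in V(\Gamma)\;:\;i\in\mathcal B_u\}.
\]

\begin{lem}
\label{lem:binary}
We have $\jj=\sum_{i=1}^d\ee_i$, and $\bb_u=\sum_{i\in\mathcal B_u}\ee_i$ for every vertex $u$.
Each $\mathcal C_i$ is a coclique of size $g$, and $|\mathcal C_i\cap\mathcal C_{i'}|=m-1$ whenever $i\neq i'$.
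\end{lem}
\begin{proof}
By \eqref{eqn:unit}, we have $\bb_u=\sum_{i\in\mathcal B_u}\omega_i\ee_i$.
Since these vectors span $\mathbb R^d$, every $\omega_i$ is positive.
Comparing the coefficients of $\ee_i$ in $\sum_u\bb_u=g\jj$ gives $|\mathcal C_i|=g$.
The $(i,i)$-entry of Lemma~\ref{lem:sums}(ii) now reads
\[
g\omega_i^2=k+(m-1)\omega_i^2.
\]
As $g-m+1=k$, it follows that $\omega_i=1$.
The $(i,i')$-entry of the same identity gives $|\mathcal C_i\cap\mathcal C_{i'}|=m-1$.
Finally, adjacent vertices have orthogonal vectors, so $\mathcal C_i$ is a coclique.
\end{proof}

The next lemma shows that the sets $\mathcal C_i$ are determined by $\Gamma$ alone.

\begin{lem}
\label{lem:cocliques}
The sets $\mathcal C_1,\dots,\mathcal C_d$ are the only cocliques of size $g$ in $\Gamma$.
\end{lem}
\begin{proof}
Let $\mathcal C$ be a coclique of size $g$ with characteristic vector $\chi$, and set $\chi'=\chi-(g/n)\mathbf 1$.
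By \eqref{eqn:Sparameters},
\[
\chi'^{\top}(A+mI)\chi'=mg-\frac{(k+m)g^2}{n}=0.
\]
Since $A+mI$ is positive semidefinite, $\chi'$ lies in the $(-m)$-eigenspace of $A$.
Hence $\chi$ lies in the column space of $G$.
In other words, there is a nonzero $\yy\in\mathbb R^d$ with $\langle\yy,\bb_w\rangle=\chi(w)$ for every vertex $w$.

Choose $i$ with $\langle\yy,\ee_i\rangle\neq0$.
If $u\in\mathcal C$ then $\chi$ vanishes on $N(u)$, so $\yy\in W_u$ and therefore $i\in\mathcal B_u$.
Thus $\mathcal C\subseteq\mathcal C_i$, and the two sets have the same size.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extension}]
Let $\Delta$ be the graph whose vertex set is the disjoint union of $\{\infty\}$, $\{1,\dots,d\}$, and $V(\Gamma)$.
Keep the edges of $\Gamma$, and join each $i\in\{1,\dots,d\}$ to $\infty$ and to the vertices of $\mathcal C_i$.
Then $\Delta$ has $1+d+n=r^2(r+3)^2$ vertices.
By Lemma~\ref{lem:binary}, it is triangle-free and regular of valency $d=1+g=m+k$.

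We count the common neighbours of each type of nonadjacent pair, where $u,v\in V(\Gamma)$ and $i,i'\in\{1,\dots,d\}$.
\begin{itemize}
\item The vertices $\infty$ and $u$ have $|\mathcal B_u|=m$ common neighbours.
\item The vertices $i$ and $i'$ have $1+|\mathcal C_i\cap\mathcal C_{i'}|=m$ common neighbours.
\item If $i\notin\mathcal B_u$ then $i$ and $u$ have $|\mathcal C_i\cap N(u)|$ common neighbours, where $N(u)$ is taken in $\Gamma$. This number is $m$, by the coefficient of $\ee_i$ in Lemma~\ref{lem:sums}(i).
\item Nonadjacent vertices $u$ and $v$ have $|\mathcal B_u\cap\mathcal B_v|+\mu=r+r^2=m$ common neighbours.
\end{itemize}
Hence $\Delta$ is strongly regular with parameters $\mathsf K(r)$, and $\Gamma$ is its second subconstituent at $\infty$.

Now suppose that $\Gamma$ is the second subconstituent of a Krein graph $\Delta'$ at a vertex $\infty'$.
By Lemma~\ref{lem:krein}, the graph $\Delta'$ has parameters $\mathsf K(r)$.
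Each of the $d$ neighbours of $\infty'$ is adjacent to a coclique of size $d-1=g$ in $\Gamma$.
These cocliques are distinct, because two of them share only $m-1$ vertices.
By Lemma~\ref{lem:cocliques}, they are $\mathcal C_1,\dots,\mathcal C_d$.
The identity map on $\Gamma$ therefore extends to an isomorphism from $(\Delta',\infty')$ to $(\Delta,\infty)$.
\end{proof}

Theorem~\ref{thm:main} follows from Lemma~\ref{lem:candidates} and Theorem~\ref{thm:extension}.

\section{Quasi-symmetric designs}
\label{sec:designs}

In this section we prove Theorem~\ref{thm:designs}.
Let $r\geqslant2$ and let $m$, $k$, $g$, and $d$ be as in \eqref{eqn:Sparameters}.
The \textbf{point-block graph} of a design has the points and the blocks as its vertices.
A point is adjacent to the blocks that contain it, two blocks are adjacent if they are disjoint, and no two points are adjacent.

\begin{lem}
\label{lem:pointblock}
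Let $\mathscr E$ be a $2$-$(g,m,r^2)$ design in which any two blocks meet in $0$ or $r$ points.
Then the point-block graph of $\mathscr E$ is strongly regular with parameters $\mathsf S(r)$.
\end{lem}
\begin{proof}
Each point lies in $r^2(g-1)/(m-1)=k$ blocks.
Let $Z$ be the point-block incidence matrix and let $X$ be the adjacency matrix of the disjointness relation on blocks.
Then
\[
ZZ^\top=rmI+r^2J\qquad\text{and}\qquad X=rI+J-\frac1rZ^\top Z.
\]
Using $ZJ=kJ$, $JZ=mJ$, and $k-rm=r^2$, we obtain
\[
ZX=rZ+kJ-mZ-rmJ=r^2(J-Z).
\]
Taking column sums shows that $X$ has constant row and column sums $r^2(g-m)/m=k-m$.
Therefore
\[
X^2=rX+(k-m)J-\frac1r(ZX)^\top Z=rX+(r^2-m)J+rZ^\top Z,
\]
and hence
\[
Z^\top Z+X^2=rmI-r^2X+r^2J.
\]
The formulae for $ZZ^\top$, $ZX$, and $Z^\top Z+X^2$ say that the adjacency matrix
$\left[\begin{smallmatrix}0&Z\\Z^\top&X\end{smallmatrix}\right]$
satisfies \eqref{eqn:srg} with $k=r^2(r+2)$ and $\mu=r^2$.
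\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:designs}]
Lemma~\ref{lem:krein} shows that (i) implies (ii).

Consider a design as in (ii).
Its derived design at any point is a $2$-$(g,m-1,r-1)$ design in which each point lies in $m-1$ blocks, so it is symmetric.
Hence two blocks of the $3$-design meet in $0$ or $r$ points.
A residual of the $3$-design is then a $2$-$(g,m,r^2)$ design with the same property.
Both intersection sizes occur, since the matrix $X$ in the proof of Lemma~\ref{lem:pointblock} has positive row sums and some blocks share a point.
Thus (ii) implies (iii).

Lemma~\ref{lem:pointblock} shows that (iii) implies (iv), and Theorem~\ref{thm:extension} shows that (iv) implies (i).

For the last assertion, let $\mathscr E$ be a design as in (iii), with point set $\mathcal P$ and point-block graph $\Gamma$.
Let $\Delta$ be the extension of $\Gamma$ constructed in Section~\ref{sec:extension}.
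Since $\mathcal P$ is a coclique of size $g$ in $\Gamma$, Lemma~\ref{lem:cocliques} gives $\mathcal P=\mathcal C_i$ for some $i$.
By Lemma~\ref{lem:krein}, the design $\mathscr D_i$ of $\Delta$ at the vertex $i$ is a $3$-design as in (ii), with point set $\mathcal P\cup\{\infty\}$.
Its blocks that miss $\infty$ come from the vertices of $\Delta$ that are adjacent to neither $i$ nor $\infty$, and these vertices are the blocks of $\mathscr E$.
Hence $\mathscr E$ is the residual of $\mathscr D_i$ at $\infty$.
\end{proof}

\end{document}
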